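\documentclass[twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\bra}[1]{\left<#1\right|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{An exact clock transition of an NV center in diamond: Joint protection
from magnetic and electric noise and 3D microwave sensing at a single frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The coherence of nitrogen-vacancy (NV) centers in diamond is limited by
magnetic and electric noise. The low-field level anti-crossings used so far
either retain a linear Zeeman shift in one direction or leave the spin exposed
to electric fields. Here, we show theoretically that a center with a
first-shell $^{13}$C nucleus has a working point with neither drawback. In a
static field of 34.3 G normal to its mirror plane, a strongly allowed
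transition at 2808.7 MHz is exactly stationary with respect to all three field
components. Its response to non-axial electric fields and strain is 40 times
below a bound obeyed by every transition between orthogonal pure electron spin
states. For slow Gaussian magnetic noise that limits an ordinary transition to
$T_2^*=1.6$ $\mu$s, the calculated dephasing time is at least 0.2 ms, whatever
the noise spectrum. Small tilts of the static field turn the transition dipole
without shifting the line to first order. This allows one center to determine
the full three-dimensional polarization ellipse of a microwave field at a
single frequency.
\end{abstract}

\maketitle

\section{Introduction}

The electron spin of the nitrogen-vacancy (NV) center in diamond is widely used
as a qubit and as a nano-scale sensor. Both uses benefit from a long dephasing
time $T_2^*$. One way to extend it is to work at a point of zero first-order
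Zeeman (ZEFOZ) shift, also called a clock transition, as is done with
rare-earth ions and donors in silicon \cite{Fraval,Wolfowicz}.

In NV centers, such protection has come at a price. At zero field, strain
produces a clock transition, but that transition is fully sensitive to
transverse electric fields \cite{Jamonneau}. The hyperfine field of a
first-shell $^{13}$C nucleus suppresses electric noise, but at zero field it
restores the magnetic sensitivity \cite{NWang}. A transverse magnetic field
produces a level anti-crossing (LAC) \cite{Dolde,Shin}, which is electrically
sensitive and retains a magnetic gradient of order $\gamma_e^2B/D$
\cite{Rana26}. Lines narrowed by a factor of 130 have been observed in
$^{13}$C-enriched diamond, but they lie within the $m_s=0$ manifold and have
very little optical contrast \cite{Parker}. Protection from both kinds of noise
has been achieved for a related defect in SiC by continuous driving
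\cite{Miao}.

The work closest to ours is that of Rao and Suter \cite{RaoSuter}. They studied
a center with a first-shell $^{13}$C nucleus at 28.9 G and found that $T_2^*$
increases 5--7 times at two LACs, one induced by the nuclear spin and one by a
transverse field. We show below that the Zeeman shift at their working points
vanishes along the NV axis, but not across it. We then show that their second
LAC contains a point where the entire gradient vanishes. There, the gap that
controls the second-order shift is six times larger than at their first LAC,
and the electric sensitivity is suppressed as well. No driving field is needed.

Rao and Suter also used a single center for vector detection of a microwave
(MW) field, which had previously required three NV orientations \cite{PWang}.
They assumed linear polarization and compared transitions at 2.9 GHz and 1.7
MHz, so the frequency response of their circuit limited the accuracy. A later
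scheme also combines transitions of different frequencies \cite{Lamba}, and a
continuous-wave version needs two NV orientations for three dimensions
\cite{Rana25}. Other schemes use an additional strong ac field
\cite{GWang21,GWang22}. For atoms, the polarization ellipse can be found from
Rabi frequencies at different bias directions \cite{Thiele}. We adapt this idea
to the clock transition, although the quantization axis of the NV center is
fixed by the crystal.

Section \ref{sys} defines the system and its Hamiltonian. In Sec. \ref{clock},
we derive the clock transition. Sections \ref{dfs} and \ref{vec} treat its
coherence and the vector detection of MW fields, and Sec. \ref{conc} concludes.
All numbers are obtained from the formulas given here and from published
parameters. We report no experiment or simulation.

\section{System and Hamiltonian}
\label{sys}

We use the coordinates and parameters of Refs. \cite{RaoSuter,Rao16}. The
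$z$-axis is the NV axis, and the $^{13}$C atom lies in the $xz$-plane, which is
the mirror plane of the center. In frequency units, the Hamiltonian of the
electron spin $\mathbf S$, the $^{13}$C spin $\mathbf I_1$ and the $^{14}$N
spin $\mathbf I_2$ is ${\cal H}_0+{\cal H}_1$, with
\begin{align}
{\cal H}_0={}&DS_z^2+\mathbf b\cdot\mathbf S
 +\mathbf S\cdot{\cal A}\cdot\mathbf I_1,\\
{\cal H}_1={}&PI_{2z}^2+A_\parallel S_zI_{2z}
 +A_\perp(S_xI_{2x}+S_yI_{2y})\nonumber\\
&+\mathbf B\cdot(\gamma_{n1}\mathbf I_1+\gamma_{n2}\mathbf I_2).
\end{align}
Here, $\mathbf b=\gamma_e\mathbf B$ with $\gamma_e=2.8025$ MHz/G, and
$\mathbf B$ has polar and azimuthal angles $\theta$ and $\phi$. In MHz,
$D=2870$, ${\cal A}_{xx}=189.3$, ${\cal A}_{yy}=128.4$, ${\cal A}_{zz}=128.9$,
${\cal A}_{xz}=24.1$, $P=-4.95$, $A_\parallel=-2.3$, and $A_\perp=-2.6$.

We rotate the $^{13}$C spin axes about $y$ so that the new $z$-axis points
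along $({\cal A}_{xz},0,{\cal A}_{zz})$. With Pauli matrices $\tau_j$ in this
frame, ${\cal H}_0=DS_z^2+\mathbf h\cdot\mathbf S$, where
\begin{align}
h_x&=b_x+p\tau_x+q\tau_z,\nonumber\\
h_y&=b_y+r\tau_y,\qquad h_z=b_z+a\tau_z,
\end{align}
and
\begin{align}
a&=\tfrac12({\cal A}_{zz}^2+{\cal A}_{xz}^2)^{1/2}=65.567\ \text{MHz},\nonumber\\
p&=({\cal A}_{xx}{\cal A}_{zz}-{\cal A}_{xz}^2)/4a=90.823\ \text{MHz},\nonumber\\
q&={\cal A}_{xz}({\cal A}_{xx}+{\cal A}_{zz})/4a=29.240\ \text{MHz},\nonumber\\
r&={\cal A}_{yy}/2=64.2\ \text{MHz}.
\end{align}
We also write $v=(p^2+q^2)^{1/2}=95.41$ MHz, $w=p+r=155.02$ MHz,
$b_\perp^2=b_x^2+b_y^2$, and $h_\pm=h_x\pm ih_y$. Besides the states
$\ket{m_s}$, we use $\ket z=\ket0$, $\ket x=(\ket{-1}-\ket1)/\sqrt2$, and
$\ket y=i(\ket{-1}+\ket1)/\sqrt2$, for which
$\bra jS_k\ket l=-i\epsilon_{kjl}$.

A MW field of frequency $\nu$ and arbitrary polarization adds the term
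\begin{equation}
{\cal H}_{\rm mw}=\re(\mathbf m\,e^{-2\pi i\nu t})\cdot\mathbf S ,
\end{equation}
where $\mathbf m/\gamma_e$ is its complex amplitude. Up to an overall phase,
$\mathbf m$ has five real parameters.

\section{Clock transition at the transverse field induced LAC}
\label{clock}

First, we locate the clock transition by perturbation theory. For $|b_z|\ll a$
and $b_\perp\lesssim w$, the levels of ${\cal H}_0$ form three doublets, near
$0$, $D-a$, and $D+a$. The manifolds are coupled by
$\bra{\pm1}{\cal H}_0\ket0=h_\mp/\sqrt2$. To order $1/D$, the $m_s=0$ doublet
has the effective Hamiltonian $-(h_x^2+h_y^2)/D$, that is,
\begin{equation}
{\cal H}_g=-\frac{b_\perp^2+v^2+r^2+2b_x(p\tau_x+q\tau_z)+2b_yr\tau_y}{D}.
\label{Hg}
\end{equation}
Its splitting is $4\Lambda/D$, with $\Lambda=(v^2b_x^2+r^2b_y^2)^{1/2}$, and
has been used to measure the hyperfine tensor \cite{Shim,Rao16}.

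The doublet near $D-a$ is spanned by $\ket{1,\downarrow}$ and
$\ket{-1,\uparrow}$. The second-order shifts of these states are
$[(b_x\mp q)^2+b_y^2+w^2]/2D$, and their coupling is
$\bra\downarrow h_-^2\ket\uparrow/2D=w(b_x-ib_y)/D$. With Pauli matrices
$\sigma_j$ for this doublet,
\begin{align}
{\cal H}_e={}&D-a+\frac{b_\perp^2+q^2+w^2}{2D}
+\Big(b_z-\frac{qb_x}{D}\Big)\sigma_z\nonumber\\
&+\frac wD(b_x\sigma_x+b_y\sigma_y).
\label{He}
\end{align}
Let $\ket g$ be the upper eigenstate of ${\cal H}_g$ and $\ket e$ the lower
eigenstate of ${\cal H}_e$. The transition between them is the lowest MW line
of ${\cal H}_0$. Its frequency is
\begin{equation}
\nu=\text{const}+\frac{3b_\perp^2}{2D}-\frac{2\Lambda}{D}
-\sqrt{\Big(b_z-\frac{qb_x}{D}\Big)^2+\frac{w^2b_\perp^2}{D^2}} .
\label{nu}
\end{equation}
The hyperfine terms decrease linearly with $b_\perp$, so they can cancel the
slope of the quadratic Zeeman shift. For $b_\perp\neq0$, the gradient vanishes
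if and only if $b_z=qb_x/D$ and
\begin{equation}
b_x\Big(3-\frac{2v^2}{\Lambda}-\frac{w}{b_\perp}\Big)
=b_y\Big(3-\frac{2r^2}{\Lambda}-\frac{w}{b_\perp}\Big)=0 .
\end{equation}
Since $v\ne r$, either $b_x$ or $b_y$ must be zero. The solutions are
$|b_x|=(2v+w)/3\approx115$ MHz and $|b_y|=(2r+w)/3\approx94$ MHz. We analyze
the second one, which can be treated exactly.

The working points of Ref. \cite{RaoSuter} are not stationary. At 28.9 G,
$\theta=90^\circ$ and $\phi=30^\circ$, Eq. (\ref{nu}) gives
$|\nabla_{\mathbf b}\nu|=0.035$. At the nuclear spin induced LAC ($b_x=50$ MHz,
$b_y=0$), the upper states are $\ket{x,\downarrow}$ and $\ket{y,\downarrow}$,
with shifts $\langle h_y^2\rangle/D$ and $\langle h_x^2\rangle/D$. The four
lines then have slopes $\partial\nu/\partial b_x=2(b_x\pm v)/D$ and
$2(2b_x-q\pm v)/D$, whose magnitudes range from 0.02 to 0.12.

\textit{Exact solution:} A rotation of all three spins by $\pi$ about $y$ maps
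the full Hamiltonian at $(b_x,b_y,b_z)$ to that at $(-b_x,b_y,-b_z)$. For
$\mathbf b=b\hat{\mathbf y}$, every non-degenerate level therefore satisfies
\begin{equation}
\partial E/\partial b_x=\partial E/\partial b_z=0
\label{sym}
\end{equation}
exactly. Only the condition $d\nu/db=0$ remains.

The same symmetry splits ${\cal H}_0$ into two blocks, labeled by $s=\pm1$. The
nuclear states $\ket s=(\ket\uparrow+is\ket\downarrow)/\sqrt2$ obey
$\tau_y\ket s=s\ket s$, $\tau_z\ket s=\ket{-s}$, and
$\tau_x\ket s=is\ket{-s}$. In the basis $\ket{z,s}$, $i\ket{x,s}$,
$\ket{y,-s}$, the blocks are
\begin{equation}
{\cal H}^{(s)}=\begin{pmatrix}0&u&\tilde v^*\\u&D&-a\\
\tilde v&-a&D\end{pmatrix},\qquad
\begin{aligned}u&=b+sr,\\ \tilde v&=sp-iq .\end{aligned}
\end{equation}
The energies are $E=D+\lambda$, where $\lambda$ is a root of
\begin{equation}
f(\lambda)=(\lambda+D)(\lambda^2-a^2)-(u^2+v^2)\lambda+2sapu .
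\label{cubic}
\end{equation}
The projector onto an eigenstate is the adjugate of $E-{\cal H}^{(s)}$ divided
by $f'(\lambda)$. Its first column gives the eigenvector
\begin{equation}
(\lambda^2-a^2,\ \lambda u-a\tilde v,\ \lambda\tilde v-au),
\label{evec}
\end{equation}
whose squared norm is $(\lambda^2-a^2)f'(\lambda)$.

Both $\ket g$ and $\ket e$ belong to the block $s=-1$, whose third state we
call $\ket k$. In this block, $f(\pm a)=\mp a[(u\pm p)^2+q^2]$, so that
$\lambda_g<-a<\lambda_e<a<\lambda_k$. Differentiating Eq. (\ref{cubic}) gives
\begin{equation}
\frac{d\lambda}{db}=\langle S_y\rangle=\frac{2(u\lambda+ap)}{f'(\lambda)} .
\label{slope}
\end{equation}
The roots sum to $-D$, and their pairwise products sum to $-(a^2+u^2+v^2)$.
With these relations, the slope of $\nu=\lambda_e-\lambda_g$ becomes
$d\nu/db=2Z/[\nu f'(\lambda_k)]$, where
\begin{equation}
Z=u\big[3\lambda_k(D+\lambda_k)-2(a^2+u^2+v^2)\big]-ap(D+3\lambda_k).
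\end{equation}
At $u=0$, $Z$ is negative. At $u=p$, the inequality $\lambda_k>a$ gives
$Z>2p(aD-a^2-p^2-v^2)>0$. Hence $\nu$ has a minimum between these values. This
does not depend on the precise hyperfine parameters, since $aD$ is almost nine
times larger than $a^2+p^2+v^2$.

Solving $Z=f(\lambda_k)=0$ gives $u=31.95$ MHz and
\begin{equation}
b_c=96.15\ \text{MHz}\ (34.3\ \text{G}),\qquad\nu_c=2808.7\ \text{MHz}.
\end{equation}
Table \ref{tab} lists the levels. As a check, $f'(\lambda_g)=8.262\times10^6$
MHz$^2$ and $f'(\lambda_e)=-3.738\times10^5$ MHz$^2$, and Eq. (\ref{slope})
gives $-0.0208$ for both states. The gap of the LAC is
\begin{equation}
\Delta=\lambda_{e'}-\lambda_e=10.5\ \text{MHz},
\end{equation}
compared with 1.7 MHz at the nuclear spin induced LAC \cite{RaoSuter}.

\begin{table}[t]
\caption{Roots $\lambda=E-D$ of Eq. (\ref{cubic}) at $b=b_c$, in MHz. The
states of the block $s=+1$ are denoted by $g'$, $e'$, and $k'$.}
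\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$s$&$u$&$g$&$e$&$k$\\\hline
$-1$&$31.95$&$-2873.479$&$-64.813$&$68.292$\\
$+1$&$160.35$&$-2882.315$&$-54.307$&$66.622$
\end{tabular}
\end{ruledtabular}
\end{table}

The operators $S_x$ and $S_z$ connect only states of different blocks. The
dipole $\mathbf d=\bra e\mathbf S\ket g$ therefore points exactly along $y$.
From Eq. (\ref{evec}), its magnitude is $d_0=0.71$, and $\langle S_z^2\rangle$
changes by more than 0.99 in the transition. The clock transition thus has the
strength and the optical contrast of an ordinary electron spin transition.

\textit{Influence of the $^{14}$N spin:} Equation (\ref{sym}) already includes
${\cal H}_1$, so we need only check that the minimum along $y$ survives.
Consider the states with $m_{I_2}=0$, on which the terms $P$ and $A_\parallel$
vanish, in the interval $|b-b_c|\le15$ MHz. The nearby levels with
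$m_{I_2}=\pm1$ lie at $E_g+P$, $E_{g'}+P$, and
\begin{equation}
\tfrac12(E_e+E_{e'})+P\pm\sqrt{\tfrac14(E_{e'}-E_e)^2+A_\parallel^2}.
\label{N14}
\end{equation}
They stay more than 4 MHz away from $E_g$ and $E_e$, so both clock levels are
non-degenerate.

Within a manifold, the matrix elements of $S_x$ and $S_y$ from $\ket g$ or
$\ket e$ are at most $2v/D\approx0.07$. The total coupling to the levels above
is then about 0.2 MHz or less. In second order, each clock level shifts by at
most about $(0.2^2/4)\,\text{MHz}+2A_\perp^2/D\approx0.015$ MHz, where the last
term comes from the other manifold. The $^{13}$C Zeeman term changes
$\nu(b)-\nu(b_c)$ by less than 0.006 MHz. In total, ${\cal H}_1$ changes this
difference by less than 0.07 MHz, whereas its unperturbed value at both ends of
the interval is 0.12 MHz.

The full 18-level Hamiltonian therefore has a minimum inside the interval, at
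which $\nabla_{\mathbf B}\nu=0$ exactly. The largest added slope is
$|\gamma_{n1}|/2\gamma_e\approx2\times10^{-4}$, which moves the minimum by
roughly 0.1 G. We neglect these small corrections below.

\section{Decoherence-free subspace}
\label{dfs}

The states $\ket g$ and $\ket e$ span a decoherence-free subspace in the
first-order sense of Ref. \cite{RaoSuter}. We now calculate how well it is
protected.

\textit{Electric fields and strain:} Apart from a constant and a change of $D$,
any perturbation of the electron spin is a combination of seven operators
$O_j$. These are $S_x$, $S_y$, and $S_z$, which couple to magnetic fields, and
$S_x^2-S_y^2$, $\{S_x,S_y\}$, $\{S_x,S_z\}$, and $\{S_y,S_z\}$, which couple to
electric fields and strain \cite{Udvarhelyi}. A term $\varepsilon O_j$ shifts a
transition by $\kappa_j\varepsilon$, where
$\kappa_j={\rm Tr}[(\rho_e-\rho_g)O_j]$ and $\rho_{e,g}$ are the reduced states
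of the electron spin.

If $\rho_e$ and $\rho_g$ are orthogonal pure states, the $\kappa_j$ cannot all
be small. This is because the $O_j$ and $O_8=\sqrt3(S_z^2-2/3)$ form an
orthogonal basis of traceless operators, with ${\rm Tr}\,O_j^2=2$. It follows
that $\sum_{j=1}^8\kappa_j^2=2\,{\rm Tr}(\rho_e-\rho_g)^2=4$. Since
$\kappa_8^2\le3$,
\begin{equation}
\kappa\equiv\Big(\sum_{j=1}^7\kappa_j^2\Big)^{1/2}\ge1 .
\label{bound}
\end{equation}
This is a general form of the competition between magnetic and electric noise
observed in Ref. \cite{Jamonneau}. It holds for an isolated spin 1 in any
static field and strain. It also holds for the product states that describe the
nuclear spin induced LAC.

The clock transition escapes this bound because
$\ket e\approx(\ket{1,\downarrow}-i\ket{-1,\uparrow})/\sqrt2$ is entangled. Its
three magnetic coefficients vanish by Sec. \ref{clock}. Those of $\{S_x,S_y\}$
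and $\{S_y,S_z\}$ vanish because these operators are odd under the $\pi$
rotation. For the remaining two, we use
$S_x^2-S_y^2=\ket y\!\bra y-\ket x\!\bra x$ and
$\{S_x,S_z\}=-\ket x\!\bra z-\ket z\!\bra x$. Equation (\ref{evec}) gives
\begin{equation}
\langle S_x^2-S_y^2\rangle=\frac{v^2-u^2}{f'(\lambda)},\qquad
\langle\{S_x,S_z\}\rangle=\frac{2aq}{f'(\lambda)} .
\end{equation}
The differences between $\ket e$ and $\ket g$ are $-0.0226$ and $-0.0107$, so
\begin{equation}
\kappa=0.025,
\end{equation}
which is 40 times below the bound (\ref{bound}). The usual transverse Stark
coefficient of 17 Hz\,cm/V is reduced to 0.38 Hz\,cm/V, close to the axial
coefficient of 0.35 Hz\,cm/V \cite{VanOort}. As in Ref. \cite{NWang}, the
suppression comes from the large hyperfine splitting. Here, it coexists with
complete first-order magnetic protection. We have treated the hyperfine tensor
as fixed; any Stark shift of the tensor itself would add to these values.

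\textit{Magnetic noise:} For $\mathbf b=b_c\hat{\mathbf y}+\bm\delta$,
expanding Eq. (\ref{nu}) about its stationary point gives
\begin{equation}
\nu-\nu_c\approx-\frac{\tilde\delta^2}{\Delta}
+\frac{1.5\,\delta_y^2-0.8\,\delta_x^2}{D},
\label{hess}
\end{equation}
where $\tilde\delta=\delta_z-q\delta_x/D$, and $-0.8$ is the value of
$3/2-v^2/(rb_c)-w/(2b_c)$. This quadratic form is non-singular. By the implicit
function theorem, a weak static strain therefore only displaces the clock
point, even if it breaks the mirror symmetry.

The first term of Eq. (\ref{hess}) dominates by a factor of about 200, and we
keep only this term. Let $\tilde\delta(t)$ be a Gaussian process with zero mean
and variance $\delta_0^2$. Its spectrum is arbitrary, except that it must lie
well below the level spacings of a few MHz. The Ramsey signal is
\begin{equation}
C(t)=\Big\langle\exp\Big(\frac{2\pi i}{\Delta}
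\int_0^t\tilde\delta^2\,dt'\Big)\Big\rangle .
\end{equation}
Following Ref. \cite{Kac}, we expand $\tilde\delta$ in the eigenfunctions of
its covariance on $[0,t]$. The integral becomes $\sum_n\epsilon_nX_n^2$, where
the $X_n$ are independent standard normal variables, $\epsilon_n\ge0$, and
$\sum_n\epsilon_n=\delta_0^2t$. The Gaussian averages give
\begin{equation}
|C|=\prod_n(1+y_n^2)^{-1/4},\qquad y_n=4\pi\epsilon_n/\Delta .
\end{equation}
The function $\ln(1+y^2)/y$ has a single maximum for $y>0$, at $y\approx1.98$,
where it is less than 0.805. Hence
\begin{equation}
|C(t)|\ge\exp(-0.805\,\pi\delta_0^2t/\Delta).
\end{equation}

If the noise is slow compared with the dephasing time $T_0$ of an ordinary
transition, then $\delta_0=1/(\sqrt2\pi T_0)$. The $1/e$ time of the clock
transition then satisfies
\begin{equation}
T_2^*\ge7.8\,\Delta\,T_0^2 .
\label{T2}
\end{equation}
Static noise has only one nonzero $\epsilon_n$ and gives
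$T_2^*=11.5\,\Delta T_0^2$. The center of Ref. \cite{RaoSuter} had $T_0=1.6$
$\mu$s. For this value, the bound is 0.21 ms and the static result is 0.31 ms,
or 130 and 190 times $T_0$. The gain grows in proportion to $T_0$, whereas a
residual gradient would cap it at a fixed factor.

For comparison, static isotropic noise of the same strength limits this line to
$T_0/0.035\approx45$ $\mu$s at the transverse working point of Ref.
\cite{RaoSuter}. At the nuclear spin induced LAC, the curvature alone sets a
limit of 50 $\mu$s. Within the same model, the improvement is therefore at
least sixfold. The times measured at that LAC, 7.6--10.5 $\mu$s, are below
these limits, so other noise or the 12 $\mu$s recording window may have
contributed to them.

Equation (\ref{T2}) bounds only the magnetic contribution, and it treats the
spin bath as a classical field. The transition remains sensitive to $D$, as
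does any transition that changes $\langle S_z^2\rangle$. With $dD/dT=-74$ kHz/K
\cite{Acosta}, reaching 0.2 ms requires a temperature stability of about 10 mK.
The mean of $\tilde\delta$ must also be small compared with $\delta_0=0.14$
MHz, which corresponds to 0.05 G.

\section{Vector detection of the MW field}
\label{vec}

The clock transition alone determines all five parameters of $\mathbf m$,
provided that $m_y\neq0$. Its Rabi frequency is
$\Omega=|\mathbf m\cdot\mathbf d|$, which equals $d_0|m_y|$ at the clock point.
The other four parameters follow from the change of $\Omega$ when the static
field is tilted.

\textit{Dipole in a tilted field:} We describe the tilt by
$\xi=\tilde\delta/\Delta$ and $\chi=\delta_x/2b$, where $b=b_y$. To leading
order, $\ket e=c_+\ket{1,\downarrow}+c_-\ket{-1,\uparrow}$ and
\begin{equation}
\ket g=\ket{0,n}-\frac{\ket1h_-\ket n+\ket{-1}h_+\ket n}{\sqrt2D},
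\end{equation}
where $\ket n$ is the nuclear state. The small second term makes the transition
sensitive to $m_z$. With $m_\pm=m_x\pm im_y$,
\begin{align}
\sqrt2\,\mathbf m\cdot\mathbf d={}&c_+^*\bra\downarrow m_--m_zh_-/D\ket n
\nonumber\\
&+c_-^*\bra\uparrow m_++m_zh_+/D\ket n .
\label{md}
\end{align}
Write $\ket\pm=(1,\pm i)/\sqrt2$ in either doublet. To first order in the tilt,
Eqs. (\ref{Hg}) and (\ref{He}) give
\begin{align}
(c_+,c_-)&=\ket-+(i\chi-\xi)\ket+,\nonumber\\
\ket n&=\ket-+\chi\,\frac{ip-q}{r}\ket+ .
\end{align}
We insert these into Eq. (\ref{md}), together with $b_x=2b\chi$ in $h_\pm$. Up
to a phase, the result is
\begin{equation}
\mathbf d=d_0(\hat{\mathbf y}+\xi\mathbf F+\chi\mathbf G),
\end{equation}
where, with $\hat{\mathbf x}'=\hat{\mathbf x}+(q/D)\hat{\mathbf z}$,
\begin{align}
\mathbf F&=-i\hat{\mathbf x}'+\frac{b-w}{D}\hat{\mathbf z},\nonumber\\
\mathbf G&=\frac{w+iq}{r}\hat{\mathbf x}'
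+\frac{(b+w)[i(p-r)-q]}{rD}\hat{\mathbf z}.
\label{FG}
\end{align}

\textit{Reconstruction of the field:} Time reversal maps the Hamiltonian at
$\mathbf b$ to that at $-\mathbf b$. Reversing the static field, including its
tilt, therefore preserves $\nu$ and replaces $\mathbf d$ by $\mathbf d^*$, up
to a phase. Let $\alpha_\pm=\partial\ln\Omega/\partial\xi$ and
$\beta_\pm=\partial\ln\Omega/\partial\chi$ be the slopes at zero tilt for the
two signs of the field, and let $\bm\mu=(m_x,m_z)/m_y$. Then
$\alpha_+=\re(\mathbf F\cdot\bm\mu)$ and
$\alpha_-=\re(\mathbf F^*\cdot\bm\mu)$, and likewise for $\beta_\pm$ and
$\mathbf G$. If $M$ is the $2\times2$ matrix with rows $(F_x,F_z)$ and
$(G_x,G_z)$, these equations read
\begin{align}
(\re M)\re\bm\mu&=\frac12\begin{pmatrix}\alpha_-+\alpha_+\\
\beta_-+\beta_+\end{pmatrix},\nonumber\\
(\im M)\im\bm\mu&=\frac12\begin{pmatrix}\alpha_--\alpha_+\\
\beta_--\beta_+\end{pmatrix}.
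\label{inv}
\end{align}
Both systems have unique solutions, because Eq. (\ref{FG}) at $b=(2r+w)/3$
gives
\begin{align}
\det\re M&=\frac{w(w-b)}{rD}=0.051,\nonumber\\
\det\im M&=-\frac{(b+w)(p-r)}{rD}=-0.036 .
\end{align}
The second determinant is nonzero only because the hyperfine coupling is
anisotropic, $p\neq r$. The five numbers $\Omega$, $\alpha_\pm$, and
$\beta_\pm$ thus fix the size, shape, orientation, and handedness of the
polarization ellipse. No comparison of MW and radio-frequency power levels
enters.

For an actual inversion, $M$ is needed beyond leading order, since corrections
to its first column are comparable to its second column. Without expanding in
$1/D$, we have for $j=x,z$
\begin{equation}
\frac{\partial\mathbf d}{\partial b_j}=\sum_{l=g',e',k'}\bigg[
\frac{\bra eS_j\ket l\bra l\mathbf S\ket g}{E_e-E_l}
+\frac{\bra e\mathbf S\ket l\bra lS_j\ket g}{E_g-E_l}\bigg].
\end{equation}
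For vectors $\psi$ and $\varphi$ from different blocks,
$\bra\psi S_x\ket\varphi=i(\psi_1^*\varphi_3-\psi_3^*\varphi_1)$ and
$\bra\psi S_z\ket\varphi=-\psi_2^*\varphi_3-\psi_3^*\varphi_2$. Equation
(\ref{evec}) and Table \ref{tab} then give
\begin{equation}
M\approx\begin{pmatrix}-0.015-1.006i&-0.019-0.010i\\
2.36+0.43i&-0.014+0.039i\end{pmatrix}.
\end{equation}
The two determinants become $0.046$ and $-0.035$, which confirms the
leading-order result. For a linearly polarized field with polar angle $\zeta$
and azimuthal angle $\eta$, $\bm\mu$ is real and no field reversal is needed.
The angles follow from $\cot\eta=\mu_x$ and $\cot\zeta=\mu_z\sin\eta$. Unlike
the intensity ratios of Ref. \cite{RaoSuter}, these relations include the
signs.

\textit{Requirements:} The axial component enters with a weight of only
0.02--0.04. For tilts $\xi=\pm0.1$ ($\pm0.37$ G), a relative error of $10^{-4}$
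in each Rabi frequency gives an error of about 0.04 in $\re\mu_z$. The tilt
directions and the hyperfine tensor must be calibrated accordingly. Such tilts
detune the line by $\xi^2\Delta\approx0.1$ MHz, a known amount that can be
removed from the measured nutation frequency. By Eq. (\ref{N14}), the nearest
lines with $m_{I_2}=\pm1$ are 0.5 MHz away, so $\Omega$ should be well below
this value. Without nuclear polarization, $\ket g$ holds one sixth of the
population.

\section{Conclusion}
\label{conc}

We have shown that an NV center with a first-shell $^{13}$C nucleus has a clock
transition in a field of about 34 G normal to its mirror plane. It has three
useful properties: (i) Its first-order Zeeman shift vanishes exactly in every
direction, and its second-order shift is set by a gap of 10.5 MHz. (ii) Its
response to non-axial perturbations is 40 times smaller than any static field
can make that of an isolated electron spin. (iii) It determines the full
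polarization ellipse of a resonant MW field, unless that field lies entirely in
the mirror plane.

These are predictions from the measured spin Hamiltonian. The dephasing time of
0.2 ms also assumes that slow Gaussian magnetic noise dominates, and it remains
to be tested. Starting from the transverse-field experiment of Ref.
\cite{RaoSuter}, a test requires turning the field from $\phi=30^\circ$ to
$90^\circ$, raising it from 28.9 to 34.3 G, and stabilizing the temperature.

\end{document}
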